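# Jumps remove aliasing: blind recovery of a Lévy-driven moving average from low-frequency data

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous-time moving average is observed on one fixed grid, and neither its kernel nor its driving Lévy process is known. For large nonparametric classes of kernels, we show that both are determined, up to scale and shift, as soon as the driver has jumps and finite variance. No Nyquist condition is needed. Over classes of analytic kernels, the minimax error for the kernel is $n^{-\Theta(1/\log\log n)}$. For the Lévy density we find the exact asymptotic minimax risk, constant included, and show that it is the same whether or not the kernel is known. No mixing condition is used.

## 1. Introduction

Let $L$ be a centred two-sided Lévy process with finite variance and exponent
$$\psi(u)=-\tfrac12\sigma^2u^2+\int(e^{iux}-1-iux)\,\nu(dx).$$
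For $K\in L^2(\mathbb R)$ we observe
$$X_k=\int K(k-s)\,dL_s,\qquad k=1,\dots,n.$$
The sampling step is fixed and has been rescaled to $1$. What can be learned about $(K,\sigma,\nu)$, and how fast?

**Previous results with known kernel.** Belomestny, Panov and Woerner [1] estimate $\nu$ from the marginal law of $X_k$ by Mellin inversion. They obtain a logarithmic upper bound for the kernels $|t|^re^{-\rho|t|}$. Glück, Roth and Spodarev [2] extend the marginal method under conditions on the Mellin transform of the kernel, with polynomial rates in some pure-jump models. The exponential kernel is treated in [3].

Belomestny, Orlova and Panov [4] state minimax rates for the volatility, drift and jump intensity for one family of kernels. Their lower-bound argument (arXiv version) compares one-dimensional marginals, which does not by itself control the dependent sample. For independent increments, minimax theory is due to Neumann and Reiß [5].

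**Previous results with unknown kernel.** Nonparametric kernel estimators are known to be consistent when the sampling step tends to zero [6, 7]. At a fixed step, second-order methods face the aliasing problem [8]. Even for parametric continuous-time ARMA (CARMA) models, aliasing is excluded by assuming that the roots lie in the Nyquist strip [9]. Brockwell and Schlemm [10] ask whether the driver of a CARMA process can be estimated without high-frequency sampling.

In discrete time, non-Gaussianity identifies a linear filter [11], but there are no values between grid points to recover. General uniqueness theorems for infinitely divisible representations [12] hold up to a measure-space isomorphism, which may mix jump times with jump sizes.

**What is new.** We prove three results, none of which has, to my knowledge, appeared before.

1. The kernel, on the whole real line, and the driver are jointly identifiable at a fixed step.
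2. The kernel can be estimated at the minimax rate $n^{-\Theta(1/\log\log n)}$.
3. The problem of [1], with the Lévy density weighted by $x^3$, has an explicit exact asymptotic minimax risk. It is attained without knowing $K$.

All three use the joint law of the observations. Put
$$\Gamma(t)=(K(t+k))_{k\in\mathbb Z},\qquad f_a(t)=\sum_k a_kK(t+k)$$
for finitely supported real $a$. Then
$$\Phi(a):=Ee^{i\sum a_kX_k}=e^{\Psi(a)},\qquad \Psi(a)=\int\psi(f_a(t))\,dt.$$
The Lévy measure of $(X_k)$ is the image of $dt\,\nu(dx)$ under $(t,x)\mapsto x\Gamma(t)$. The task is to separate the curve $\Gamma$, its parametrisation and $\nu$. A related curve of sample vectors is used for periodic signals in [13].

## 2. Results

### Identification

Call $K$ *causal* if it vanishes on $(-\infty,0)$. Call it *admissible* if the following hold.

- **(A1)** $K\in L^2$ is real analytic on $\mathbb R\setminus\{0\}$ and tends to $0$ at $\pm\infty$. It may be unbounded at $0$.
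- **(A2)** If $K(s+k)=\pm K(t+k)$, with one fixed sign, for all integers $k$ with $|k|$ large, then $s=t$.
- **(A3)** $K$ is not of *Ornstein–Uhlenbeck (OU) type*. OU type means that $K$ or $K(-\cdot)$ is causal and satisfies $K(t+1)=\lambda K(t)$ on $(0,\infty)$ for some $\lambda$.

Given (A1), condition (A2) holds whenever $|K|$ is eventually strictly decreasing. So the following are admissible:

- the kernels of [1];
- the gamma kernels $t^\alpha e^{-\rho t}1_{t>0}$ with $\alpha>-1/2$, $\alpha\ne0$;
- the kernels $(1+t)^{-p}1_{t>0}$ with $p>1/2$, which include long memory.

So is every CARMA kernel of minimal order at least two in which no two distinct roots differ by an element of $2\pi i\mathbb Z$. Indeed, an exponential polynomial with such exponents that vanishes at all large integers vanishes identically. An example is $e^{-\rho t}\sin(\omega t)1_{t>0}$ for **every** $\omega\notin\pi\mathbb Z$, however far above the Nyquist frequency $\pi$.

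A second class needs no smoothness. Say that $K\in L^2$ has *monotone ratio* if it is causal, continuous and positive on $(0,\infty)$, and $K(t+1)/K(t)$ is strictly monotone there. This covers all causal $L^2$ kernels that are strictly log-concave or strictly log-convex on $(0,\infty)$.

**Theorem 1.** *Let $K,\tilde K$ both be admissible, or both have monotone ratio. Let $L,\tilde L$ be centred with finite variance, and let $\nu\ne0$. The sequences $(X_k)_{k\in\mathbb Z}$ and $(\tilde X_k)_{k\in\mathbb Z}$ have the same law if and only if, for some $c\neq0$ and $\tau\in\mathbb R$,*
$$\tilde K=cK(\cdot+\tau)\ \text{ a.e.},\qquad \tilde L\overset d=L/c.$$

Each of the following shows that a hypothesis cannot simply be dropped.

- If $\nu=0$, then $K$ and $K(-\cdot)$ give the same law.
- If $L$ is symmetric $\beta$-stable with $\beta<2$, then $K$ and $(h')^{1/\beta}K\circ h$ give the same law, for any diffeomorphism $h$ with $h(t+1)=h(t)+1$.
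- Take two causal kernels of OU type with the same $\lambda$. Let $\sigma=\tilde\sigma=0$, and let $\nu$ and $\tilde\nu$ be the distributions on $(0,1)$ of $\tilde K$ and $K$ respectively. The two samples have the same law.
- Without regularity, $K$ can be composed with any measure-preserving map that commutes with $t\mapsto t+1$.

### Estimation of the kernel

Fix $\gamma>1$ and $A\ge4$. Let $\Omega=\{z\in\mathbb C:\operatorname{dist}(z,[0,\infty))<1/A\}$. Let $\mathcal H$ consist of the real kernels
$$K(\pm t)=t^\alpha g_\pm(t),\qquad t\ge0,$$
where $\alpha\in[1/A,A]$, the functions $g_\pm$ are holomorphic on $\Omega$, and
$$g_+(0)=1,\qquad |g_\pm(z)|\le A(1+|z|)^{-\alpha-\gamma}.$$
By Montel's theorem, $\mathcal H$ is compact in the supremum norm. Convergence in $\mathcal H$ implies convergence of $\alpha$ and locally uniform convergence of $g_\pm$.

Let $\mathcal K$ be any closed subset of $\mathcal H$ whose members are admissible and not analytic at $0$. The singularity fixes the shift, and $g_+(0)=1$ fixes the scale. One example is the set $\mathcal K_0$ of causal members of $\mathcal H$ that are nonincreasing on $[1,\infty)$.

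Let $\mathcal L$ be the set of drivers with
$$\sigma^2+\int x^2e^{|x|/A}\nu(dx)\le A,\qquad \int x^4\nu(dx)\ge 1/A.$$
It is compact for weak convergence of $\sigma^2\delta_0+x^2\nu$.

**Theorem 2.** *There are an estimator $\hat K$ and a constant $c>0$ such that, for large $n$,*
$$\sup_{\mathcal K\times\mathcal L}E\|\hat K-K\|_\infty\le n^{-c/\log\log n}.$$
*If $A$ is large and $\mathcal K\supset\mathcal K_0$, every estimator has maximal risk at least $n^{-36/\log\log n}$ for large $n$. This remains true when $L$ is known.*

### Estimation of the Lévy density

As in [14], we estimate $q(x)=x^3\nu(dx)/dx$. Its Fourier transform is $\mathcal Fq=i\psi'''$, which does not involve $\sigma$.

Fix $s>1/2$ and $B,\bar\sigma>0$. Let $\mathcal L_s\subset\mathcal L$ consist of the drivers with $\sigma\le\bar\sigma$ and
$$\frac1{2\pi}\int_{|u|>V}|\mathcal Fq(u)|^2du\le B^2V^{-2s}\qquad(V\ge1).\tag{1}$$
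Take $A$ so large that $\mathcal L_s$ contains a driver $(\bar\sigma,\nu_0)$ with $q_0\in C_c^\infty(\mathbb R\setminus\{0\})$ for which (1) and the inequalities defining $\mathcal L$ are strict.

We use two conditions on the true kernel.

- **(P)** $\|f_a\|_2\ge c|a|_2$ for some $c>0$. Equivalently, the spectral density of the sampled process is bounded below.
- **(O)** $\int K^j\ne0$ for all odd $j\ge3$.

Condition (P) holds if $\mathcal FK$ has finitely many real zeros. Condition (O) holds for nonnegative kernels and for the damped sinusoid above. Define
$$\kappa(K)=\sup_{f_a\ne0}\frac{\|f_a\|_\infty^2}{\|f_a\|_2^2},\qquad U_n=\frac{\sqrt{\kappa(K)\log n}}{\bar\sigma}.$$

**Theorem 3.** *(a) Let $K$ satisfy (P) and (O). Suppose that $K\in\mathcal K$, or that $K$ is measurable with $0\le K(t)\le A(1+|t|)^{-\gamma}$. Then, with $K$ known,*
$$\inf_{\hat q}\sup_{L\in\mathcal L_s}E\|\hat q-q\|_2\ \sim\ B\left(\frac{\bar\sigma^2}{\kappa(K)\log n}\right)^{s/2}=BU_n^{-s}.$$

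*(b) For each $\varepsilon\in(0,1)$ there is an estimator $\hat q$, not depending on $K$, $s$ or $B$, such that for every $K\in\mathcal K$ satisfying (P) and (O),*
$$\limsup_n\ U_n^s\sup_{L\in\mathcal L_s}E\|\hat q-q\|_2\le(1-\varepsilon)^{-s}B.$$

Section 6.1 shows that $1\le\kappa(K)<\infty$. Direct observation of the increments of $L$ is the case $K=1_{[0,1)}$, where $\kappa=1$. For this problem, therefore, observing $L$ through an unknown filter is asymptotically at least as good as observing its increments. As an example for (a), $K=e^{-\rho t}1_{t>0}$ has $\kappa=2\rho/(1-e^{-2\rho})$.

Our classes allow $\sigma=0$, but the lower bounds use $\sigma>0$. We do not determine optimal rates in pure-jump submodels, and we make no claim about computational efficiency. Below, $c$ and $C$ denote positive constants that may change from line to line.

## 3. Proof of Theorem 1

Sufficiency is clear. We first prove necessity for admissible kernels. Taking $s=t+1$ in (A2) shows that every $\Gamma(t)$ has infinitely many nonzero coordinates.

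**Lemma 1.** *If $K$ is admissible, then on every interval and for every $k_0$, the functions $K(\cdot+k)$, $|k|\ge k_0$, span a space of dimension at least two.*

*Proof.* Suppose they are all multiples of one function $g$ on a bounded interval. If $K\not\equiv0$ on $(0,\infty)$, analytic continuation gives $K(t+1)=\lambda K(t)$ there, with $0<|\lambda|<1$. Then $g$ extends analytically to $\mathbb R$ with $g(t+1)=\lambda g(t)$. If $K\not\equiv0$ on $(-\infty,0)$, the same conclusion holds with $|\lambda|>1$. Both cannot occur, so $K$ is of OU type. ∎

Reversing time if necessary, assume $K\not\equiv0$ on $(0,\infty)$. By uniqueness in the finite-dimensional Lévy–Khintchine formula, the two sequences have the same Lévy measure on $\mathbb R^{\mathbb Z}\setminus\{0\}$. In particular $\tilde\nu\neq0$.

The kernel is causal exactly when this measure is carried by sequences that vanish far to the left. So both kernels are causal or neither is. **In the causal case we retain only the coordinates $k\ge0$ of $\Gamma$ and $\tilde\Gamma$.**

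**Step 1: eliminating the driver.** For $t\notin\mathbb Z$ with $K(t)\ne0$, put $\theta(t)=\Gamma(t)/K(t)$. For imaginary $z$, put $M(z)=\int|x|^{2+z}\nu(dx)$. Integrating $|y_0|^{2+z}\phi(y/y_0)$ against the Lévy measure, with $\phi$ bounded and measurable, gives
$$M(z)\int|K|^{2+z}\phi(\theta(t))\,dt=\tilde M(z)\int|\tilde K|^{2+z}\phi(\tilde\theta(t))\,dt.$$

Let $\pi$ be the image of $K^2dt$ under $\theta$. The case $z=0$ shows that $\tilde\pi$ is a positive multiple of $\pi$. Disintegrate over the fibres of $\theta$ and $\tilde\theta$:
$$K^2dt=\int\mu_\theta\,\pi(d\theta),\qquad \tilde K^2dt=\int\tilde\mu_\theta\,\pi(d\theta).$$
Set $F_\theta(z)=\int|K|^zd\mu_\theta$, and define $\tilde F_\theta$ likewise. For a.e. $\theta$,
$$M(z)F_\theta(z)=\tilde M(z)\tilde F_\theta(z)\qquad(z\in i\mathbb R).\tag{2}$$

For each $\epsilon>0$, a fibre contains only finitely many $t$ with $|K(t)|\ge\epsilon$. Otherwise such points accumulate at a finite point. Near that point, the analytic identities $\theta_lK(t+k)=\theta_kK(t+l)$ hold for all large $|k|,|l|$, contradicting Lemma 1. By (A2), distinct points of a fibre have distinct values of $|K|$. Hence
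$$F_\theta(z)=\sum_jw_ja_j^z,\qquad a_1>a_2>\dots>0,\quad w_j>0,\quad\sum w_j<\infty.$$
This function is holomorphic for $\Re z>0$ and continuous up to the boundary. Also $F_\theta(z)\sim w_1a_1^z$ as $z\to+\infty$. Call the atom corresponding to $a_1$ the *leading atom*.

Since $M\tilde M\ne0$ near $0$, (2) gives $F_\theta\tilde F_{\theta'}=\tilde F_\theta F_{\theta'}$ on a boundary interval, hence throughout the half-plane. Thus
$$\tilde F_\theta(z)/F_\theta(z)\quad(z>0)\quad\text{does not depend on }\theta.\tag{3}$$
In particular, $\tilde a_1/a_1$ and $\tilde w_1/w_1$ are constant.

**Step 2: a matching principle.** Let $K^*$ be $K$ or $\tilde K$. Suppose $t(\theta)$ and $t^*(\theta)$ are measurable choices of atoms of $\mu_\theta$ and $\mu_\theta^*$. Suppose the ratio of their masses is constant, and $|K^*(t^*)|/|K(t)|=\lambda$ is constant. We claim that there are a number $T$ and a fixed sign such that $t^*=t+T$ for a set of $\theta$ of positive measure, and
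$$K^*(u+T)=\pm\lambda K(u)\qquad\text{for all large }|u|.\tag{4}$$

The injection $h:t(\theta)\mapsto t^*(\theta)$ multiplies Lebesgue measure by a constant $b>0$, because
$$\operatorname{Leb}\{t(\theta):\theta\in E\}=\int_E\frac{\mu_\theta\{t(\theta)\}}{K(t(\theta))^2}\,\pi(d\theta).$$
Also $\Gamma^*(h(t))=\pm\lambda\Gamma(t)$. Restrict to a set of positive measure on which the sign is fixed, and on which $t$ and $h(t)$ each stay in a unit interval where all coordinates are analytic.

By Lemma 1, some coordinate $r$ of $\theta$ is nonconstant there, and $r^*(h(t))=r(t)$. Apart from countably many points, $r^*$ has countably many analytic inverse branches. So $h$ agrees with an analytic function on a set of positive measure. That function has derivative $\pm b$ a.e. on the set, so it is affine, say $\beta t+T$.

We obtain $K^*(\beta t+T+k)=\pm\lambda K(t+k)$ on a set of positive measure. For large $|k|$ this extends analytically to any prescribed bounded interval of $t$. Comparing $(t+1,k)$ with $(t,k+1)$ shows that the right tail of $K^*$ has period $\beta-1$. This tail is nonzero and tends to zero, so $\beta=1$. This proves the claim.

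**Step 3: equality of the kernels.** Apply Step 2 to the leading atoms. After shifting and rescaling $(\tilde K,\tilde L)$, we may assume that $\tilde a_1=a_1$ and that the kernels agree for large $|t|$. By analyticity they agree a.e. outside the open interval $J$ between their two exceptional points.

Suppose they are not identical on $J$. Then they differ a.e. on $J$. Let $\mathcal B$ be the set of $t$ such that $t+k\in J$ for some retained $k$. For a.e. $\theta$ the following hold.

- The measures $\mu_\theta$ and $\tilde\mu_\theta$ coincide off $\mathcal B$, by uniqueness of disintegration.
- If atoms $t$ of $\mu_\theta$ and $t'$ of $\tilde\mu_\theta$ satisfy $|K(t)|=|\tilde K(t')|$, then $\tilde\Gamma(t')=\pm\Gamma(t)$. The tails agree, so (A2) gives $t'=t$ and the sign is $+$. Hence $t\notin\mathcal B$.

So the leading atom lies outside $\mathcal B$, and $F_\theta-\tilde F_\theta$ consists exactly of the terms from atoms in $\mathcal B$, with no cancellation. Such atoms exist for a set of $\theta$ of positive measure. By (3),
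$$(F_\theta-\tilde F_\theta)(z)/F_\theta(z)\sim w\lambda^z\qquad(z\to+\infty),$$
with $w\ne0$ and $0<\lambda<1$ independent of $\theta$. The sign of $w$ tells which kernel supplies the dominant atom in $\mathcal B$.

Apply Step 2 to that atom and the leading atom. We get $K(u+T)=\pm\lambda K(u)$ for large $|u|$, together with atoms $t\notin\mathcal B$ and $t+T\in\mathcal B$. Decay at $+\infty$ forces $T>0$. Decay at $-\infty$ then forces $K$ to be causal. But in the causal case, the atoms in $\mathcal B$ lie in $J$ and all other atoms lie to the right of $J$. This gives $T<0$, a contradiction. Hence $K=\tilde K$ a.e.

**Step 4: the driver.** Now (2) reads $(M-\tilde M)F_\theta=0$. The function $F_\theta$ cannot vanish on an interval of $i\mathbb R$, so $M=\tilde M$.

Repeat the argument with the extra factor $\operatorname{sgn}y_0$. The resulting series $\sum\pm w_ja_j^z$ is again nonzero, so the transforms $\int\operatorname{sgn}(x)|x|^{2+z}\nu(dx)$ also agree. Fourier uniqueness in $\log|x|$ gives $\nu=\tilde\nu$. The variance of $X_0$ then gives $\sigma=\tilde\sigma$.

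**Monotone ratio.** Retain the coordinates $k\ge0$. All fibres are single points. As in Step 1 and the beginning of Step 2, we obtain a bijection $h$ of $(0,\infty)$, modulo null sets, that multiplies Lebesgue measure by a constant $b$ and satisfies $\tilde\Gamma(h(t))=\lambda\Gamma(t)$.

The map $h$ matches two strictly monotone ratios, so it is monotone. It cannot decrease, since it would map an interval of finite measure onto one of infinite measure. Thus $h(t)=bt$. Then $\tilde K(bt+1)=\lambda K(t+1)=\tilde K(bt+b)$, and square integrability forces $b=1$. Step 4 finishes the proof. ∎

## 4. The estimator and the upper bound for the kernel

### 4.1 A minimum-distance estimator

We follow the minimum-distance idea of [5]. Let $e_l$ denote the unit sequences, and consider the random sequence
$$a=\sum_{|l|\le d}\xi_le_l+\xi e_k.$$
Here all variables are independent, $d\ge1$ has weights $2^{-d}$, $k\in\mathbb Z$ has weights proportional to $(1+k^2)^{-1}$, and the $\xi$'s have density proportional to $(1+x^2)^{-2}$. Define $\|F\|_*^2=E|F(a)|^2$.

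If $a$ is supported in $[-n/4,n/4]$, let $\Phi_n(a)$ be the average of $\exp(i\sum_la_lX_{j+l})$ over $n/4<j\le3n/4$. Otherwise put $\Phi_n(a)=0$; such $a$ have total weight $O(1/n)$.

Since $|\psi''|\le A$, we have $|\psi(x+y)-\psi(x)-\psi(y)|\le A|xy|$. Together with $\Re\psi\le0$, this gives the covariance bound used in [4]:
$$\left|\operatorname{Cov}\big(e^{i\int f\,dL},e^{i\int g\,dL}\big)\right|\le A\int|fg|.$$
As $\gamma>1$, it follows that $\operatorname{Var}\Phi_n(a)\le C|a|_1^2/n$. Hence $E\|\Phi_n-\Phi\|_*^2\le C/n$.

The map $(K,L)\mapsto\Phi_{K,L}$ is continuous for $\|\cdot\|_*$. Choose $(\hat K,\hat L)$ from a countable dense subset of $\mathcal K\times\mathcal L$ so as to minimise $\|\Phi_n-\Phi_{\hat K,\hat L}\|_*$ to within $1/n$. Then, uniformly over $\mathcal K\times\mathcal L$,
$$\delta_n:=\|\Phi_{\hat K,\hat L}-\Phi_{K,L}\|_*\quad\text{satisfies}\quad E\delta_n^2\le C/n.\tag{5}$$

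In particular $P(\delta_n>n^{-1/4})\le Cn^{-1/2}$. The upper bound in Theorem 2 therefore follows from the next result.

**Proposition 2.** *If two members of $\mathcal K\times\mathcal L$ satisfy $\|\Phi-\tilde\Phi\|_*\le\delta$ with $\delta$ small, then*
$$\|K-\tilde K\|_\infty\le\exp\Big(-c\,\frac{\log(1/\delta)}{\log\log(1/\delta)}\Big).$$

We repeatedly use *propagation of smallness*, a form of the two-constants theorem. Suppose a holomorphic function is bounded by $C$ on a fixed domain and by $\epsilon$ on a fixed real interval in it. Then the function and its derivatives are $O(\epsilon^c)$ on each fixed compact subset. In several variables we apply this one variable at a time.

### 4.2 Exposing a point of the curve

A *form* means a homogeneous polynomial in finitely many coordinates $y_k$.

**Lemma 3.** *For $K_0\in\mathcal K$ there are $t_0\notin\mathbb Z$ and a form $Q\ge0$ of even degree such that $\Gamma_0(t_0)$ and $\Gamma_0'(t_0)$ are linearly independent, and*
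$$Q(\Gamma_0(t))<Q(\Gamma_0(t_0))=1\qquad(t\ne t_0).$$

*Proof.* Choose $T=[-j,j]$, with $j$ an integer, outside which $|K_0|\le\|K_0\|_\infty/2$. By Lemma 1, two translates $K_0(\cdot+k)$ and $K_0(\cdot+l)$ are analytic near $T$ and linearly independent. Let $Z$ be the finite set consisting of the integers in $T$ and the zeros of their Wronskian in $T$.

For each $z\in Z$, choose a nonzero linear form in $y_k,y_l$ that vanishes at $\Gamma_0(z)$. Let $P$ be the product of their squares. Then $P(\Gamma_0)$ has finitely many zeros in $T$. For large $p$, the form $Q^0=y_0^{2p}P$ therefore attains its maximum along $\Gamma_0$ only in $T\setminus Z$. By analyticity there are finitely many maximisers.

By (A2) and the nonvanishing Wronskian, a sufficiently large finite window of coordinates makes $t\mapsto\Gamma_0(t)$ injective modulo sign on a neighbourhood $\mathcal N\subset T\setminus Z$ of these maximisers.

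Consider the convex function $Q\mapsto\max_t|Q(\Gamma_0(t))|$ on forms of the same degree in this window. It is differentiable at points $Q$ arbitrarily close to $Q^0$. For such $Q$, all maximisers lie in $\mathcal N$, the form is positive there, and evaluation at each maximiser equals the gradient. Forms of a given even degree separate points modulo sign, so the maximiser is unique. Square $Q$ and normalise. ∎

### 4.3 Proof of Proposition 2

By compactness and Theorem 1, $\|K-\tilde K\|_\infty\to0$ uniformly as $\delta\to0$. By a finite covering argument, it suffices to treat $K,\tilde K$ in a sufficiently small neighbourhood of a fixed $K_0\in\mathcal K$.

Take $t_0$ and $Q$ from Lemma 3, and let $D=\deg Q$. Choose linear forms $\ell,\ell_1$ with
$$\ell(\Gamma_0(t_0))=1,\qquad\ell_1(\Gamma_0(t_0))=0,\qquad\ell_1(\Gamma_0'(t_0))=1.$$
Put $R=\ell^{D-1}\ell_1$. All these forms depend only on coordinates in some window $[-d,d]$.

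**Step 1: high cumulants.** Let $a$ be supported in $[-d,d]$. The function $(a,v)\mapsto\Phi(a+ve_k)$ has uniformly bounded derivatives of each order. Sobolev interpolation on unit balls gives, for each $\eta\in(0,1)$,
$$|(\Phi-\tilde\Phi)(a+ve_k)|\le C_{d,\eta}(1+|k|)(1+|a|+|v|)^{C_d}\,\delta^{1-\eta}.\tag{6}$$

Let $|k|\le\delta^{-1/4}$. The functions $\Psi,\tilde\Psi$ of $(a,v)$ are holomorphic and uniformly bounded on a fixed complex neighbourhood of $0$. Put $c_N=\int x^N\nu(dx)$. By (6), propagation of smallness and Cauchy's estimates,
$$\Big|c_N\int P(\Gamma)\,dt-\tilde c_N\int P(\tilde\Gamma)\,dt\Big|\le C^NN!\,\delta^c$$
for every monomial $P$ of degree $N\ge3$ in $y_{-d},\dots,y_d,y_k$. Log-convexity of moments gives $c_N\ge A^{-N}$ for even $N\ge4$.

Set $\lambda_N=\tilde c_N/c_N$ and
$$m=\big\lfloor c_0\log(1/\delta)/\log\log(1/\delta)\big\rfloor$$
with $c_0$ small. For $N\in\{Dm,D(m+1)\}$ and small $\delta$, we get
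$$\Big|\int P(\Gamma)\,dt-\lambda_N\int P(\tilde\Gamma)\,dt\Big|\le2^{-m}\tag{7}$$
for all forms $P$ of degree $N$ in these variables whose coefficients have absolute sum at most $C^m$.

Taking $P=Q^m$ or $Q^{m+1}$ gives $\lambda_N\le C_\eta e^{\eta m}$. Here $\eta$ can be made arbitrarily small by shrinking the neighbourhood of $K_0$.

**Step 2: localisation.** Evaluate all forms along $\Gamma$ and put $r=R/Q$. Fix $\epsilon>0$ with $e\epsilon|R|\le1/2$ throughout $\mathcal H$. For $|\xi|\le\epsilon m$,
$$\Big|Q^me^{i\xi r}-\sum_{j<m}\frac{(i\xi R)^jQ^{m-j}}{j!}\Big|\le\frac{|\xi R|^m}{m!}\le(e\epsilon|R|)^m.$$
At zeros of $Q$, the first term is understood to be zero.

Let $W$ be one of $1$, $Q$ and $\ell^{D-1}y_k$, and let $\lambda=\lambda_{Dm+\deg W}$. By (7),
$$\int WQ^me^{i\xi r}dt=\lambda\int\tilde W\tilde Q^me^{i\xi\tilde r}dt+O(2^{-m}e^{\eta m}).\tag{8}$$

For $K_0$ we have $r(t_0)=0$ and $r'(t_0)=1$. So for all nearby kernels, $r$ has a holomorphic local inverse $t(x)$ on a fixed square $|\Re x|,|\Im x|\le\rho$. Put $G(x)=Q(\Gamma(t(x)))$. For $K_0$ we have $G(0)=1$ and $G'(0)=0$. Choosing first $\rho$ and then the neighbourhood small, we ensure that:

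- $|G'/G|\le\epsilon/2$ on the square;
- $Q\le1-c$ outside $t((-\rho,\rho))$;
- $G\le e^\eta$ on $[-\rho,\rho]$.

For real $|x|\le\rho/2$, multiply the left side of (8) by $e^{-i\xi x}/2\pi$ and integrate over $|\xi|\le\epsilon m$. Times outside $t((-\rho,\rho))$ contribute $O(m(1-c)^m)$. The other times contribute
$$\int_{-\rho}^\rho H(y)\,\frac{\sin(\epsilon m(y-x))}{\pi(y-x)}\,dy,\qquad H=WG^mt'.$$

Split the sine into two exponentials, and move their contours to the upper and lower halves of the boundary of the square. The pole contributes $H(x)$. On these contours the integrands are bounded by
$$C\,G(\Re y)^m e^{-\epsilon m|\Im y|/2}.$$
This is exponentially small on both the vertical and the horizontal sides.

Treating the right side of (8) in the same way, we get
$$H(x)=\lambda\tilde H(x)+O(e^{-c_1m})\qquad(|x|\le\rho/2).\tag{9}$$
The constant $c_1>0$ need not be decreased if the neighbourhood shrinks further.

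**Step 3: recovering an arc.** Write $\approx$ for equality up to $O(e^{-cm})$. On a fixed smaller interval about $x=0$, we have $G\ge e^{-c_1/2}$ for all kernels near $K_0$. Divide (9) by $G^mt'$ there. With $\mu=\lambda_{D(m+1)}/\lambda_{Dm}$, the three choices of $W$ give, in turn,
$$\frac{\lambda_{Dm}\tilde G^m\tilde t'}{G^mt'}\approx1,\qquad G\approx\mu\tilde G,\qquad \ell^{D-1}y_k\approx\mu\,\tilde\ell^{D-1}\tilde y_k.$$

The second relation implies $(\mu\tilde G/G)^m\approx1$. The first then gives $\tilde t'\approx bt'$ for a constant $b$. Hence $\tilde t\approx bt+\tau$.

Linear combinations of the third relation give $\ell^D\approx\mu\tilde\ell^D$. Since $\ell$ and $\tilde\ell$ are near $1$, we get $y_k\approx\beta\tilde y_k$ with $\beta=\mu^{1/D}$. Thus, on a fixed interval $I$ about $t_0$,
$$K(t+k)\approx\beta\tilde K(bt+\tau+k),\qquad|k|\le\delta^{-1/4}.\tag{10}$$
By shrinking the neighbourhood and $\delta$, we can make $(\beta,b,\tau)$ as close to $(1,1,0)$ as we wish.

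**Step 4: recovering the kernel.** For one fixed large $k$, propagate (10) to $I+1$ and compare with (10) for $k+1$. This gives
$$\tilde K(bt+\tau+k+b)\approx\tilde K(bt+\tau+k+1),\qquad t\in I.$$
Choosing $t$ with $K_0'(t+k+1)\ne0$ shows that $b\approx1$.

Hence $K(z)\approx\beta\tilde K(z+\tau)$ on each $I+k$ with $|k|\le\delta^{-1/4}$. Propagation over bounded distances extends this to all real $z$ with $1\le|z|\le\delta^{-1/4}$.

The relation also propagates from the positive axis along the arc $z=\rho'e^{i\phi}$, $|\phi|\le\pi$. Here $\rho'$ is fixed so small that $|g_+|\ge1/2$ on $|z|\le3\rho'$ throughout $\mathcal H$, and we may assume $|\tau|<\rho'/4$. Taking logarithmic derivatives on this circle gives
$$\frac\alpha z+\frac{g_+'}{g_+}(z)\approx\frac{\tilde\alpha}{z+\tau}+\frac{\tilde g_+'}{\tilde g_+}(z+\tau).$$
Integrating against $dz$ and $z\,dz$ yields $\alpha\approx\tilde\alpha$ and $\tilde\alpha\tau\approx0$. Therefore $\tau\approx0$.

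It follows that $g_\pm\approx\beta\tilde g_\pm$ on $[1,2]$, and by propagation on $[0,2]$. Evaluating at $0$ gives $\beta\approx1$. So $K\approx\tilde K$ for $|t|\le\delta^{-1/4}$. Beyond this range both kernels are $O(\delta^{1/4})$. ∎

## 5. The upper bounds in Theorem 3

For $f\in L^1\cap L^\infty$, say that $f$ has a *positive peak* if $\operatorname{ess\,sup}f=1>\operatorname{ess\,sup}(-f)$.

The next lemma inverts $\psi\mapsto\int\psi(uf)\,dt$ on almost the full frequency range. It makes no assumption about complex zeros of the Mellin transform. It is a quantitative relative of Mikusiński's bounded-moments approach to Titchmarsh's convolution theorem.

**Lemma 4.** *Let $f$ have a positive peak, and let $K\in L^1\cap L^\infty$ satisfy (O). Let $D=\psi-\tilde\psi$ for two drivers in $\mathcal L$. Suppose*
$$\sup_{|u|\le U}\Big|\int D(uf)\,dt\Big|+\sup_{|u|\le1}\Big|\int D(uK)\,dt\Big|\le e^{-U^{3/2}}.$$
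*Then, for all $\eta,p>0$, we have $\sup_{|u|\le e^{-3\eta}U}|D'''(u)|=O(U^{-p})$ as $U\to\infty$, uniformly in the drivers.*

*Proof.* **Low frequencies.** Let $f_+,f_-$ be the positive and negative parts of $f$, and put $m_\pm(z)=\int(f_+^z\pm f_-^z)\,dt$. Because of the positive peak, $m_\pm(z)\ge e^{-\eta z}$ for all real $z\ge j_0$, for some $j_0\ge3$.

The $j$th Taylor coefficient of $\int D(uf)\,dt$ is that of $D$ times $\int f^j$. By propagation of smallness it is $O(C^je^{-cU^{3/2}})$. The same holds with $K$ in place of $f$. Use $f$ for $j\ge j_0$ and $K$ for $2\le j<j_0$. For a fixed $u_0>0$, this gives
$$|D(u)|\le Ce^{-cU^{3/2}}u^2\qquad(|u|\le u_0).\tag{11}$$

**A bound on real moments.** Fix a sign. Put $d(u)=D(u)\pm D(-u)$ and $d_1=d\,1_{[u_0,U]}$, and define
$$F(z)=\int_0^\infty d_1(u)\Big(\frac Uu\Big)^z\frac{du}u,\qquad E(u)=\int\big(d_1(uf_+)\pm d_1(uf_-)\big)dt.$$
For real $z\ge3$, Fubini's theorem gives
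$$m_\pm(z)F(z)=\int_{u_0}^\infty E(u)\Big(\frac Uu\Big)^z\frac{du}u.$$
We have $|E(u)|\le Cu^2$ everywhere. By the hypothesis and (11), $|E(u)|\le CU^2e^{-cU^{3/2}}$ for $u\le U$. With $\Lambda=U^{4/3}$, it follows that $|F(z)|\le CU^2e^{\eta z}$ for $j_0\le z\le\Lambda$. Trivially, $|F(z)|\le U^{3+2\Re z}$ for $\Re z\ge0$ and large $U$.

**Extension off the real axis.** Consider the subharmonic function $\log|F(z)|-\eta\Re z-C\log U$ on the quarter-disc of radius $\Lambda$ in the first quadrant. It is nonpositive on the two radii and at most $2\Lambda\log U$ on the arc. The harmonic measure of the arc is
$$\frac2\pi\arg\frac{\Lambda^2+z^2}{\Lambda^2-z^2}=O\Big(\frac{\Re z\,\Im z}{\Lambda^2}\Big)\qquad(|z|\le\Lambda/2).$$
The fourth quadrant is symmetric. With $T=U^{5/4}$, we conclude that
$$|F(z)|\le U^Ce^{2\eta\Re z}\qquad(\Re z\ge0,\ |z|\le2T\log U).\tag{12}$$

**Inversion.** For an integer $p\ge1$ and $x\ge3\eta$, consider
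$$I(x)=\frac1{2\pi i}\int_{i\mathbb R}F(z)\,e^{-zx}\,e^{-(z/T)^{4p}}dz.$$
Move the part with $|\Im z|\le T\log U$ to the line $\Re z=\log^2U$. Throughout this strip, the last factor is at most $C\exp(-\frac12|\Im z/T|^{4p})$ in modulus. Together with (12), this shows that $I(x)$ is smaller than every power of $1/U$.

On the other hand, $I$ is the convolution of $x\mapsto d_1(Ue^{-x})$ with a Schwartz kernel of width $1/T$. This kernel has integral one and vanishing moments of orders $1,\dots,4p-1$. On $x\ge0$, the function $d(Ue^{-x})$ and its derivatives up to order $4p$ are $O(U^{4p})$. The cutoff at $u_0$ is negligible by (11). The cutoff at $x=0$ is negligible by the rapid decay of the kernel.

Taylor's formula therefore gives
$$I(x)=d(Ue^{-x})+O\big((U/T)^{4p}\big)=d(Ue^{-x})+O(U^{-p}).$$
Thus $D=O(U^{-p})$ on $|u|\le e^{-3\eta}U$, for every $p$. Since $D^{(4)}$ is bounded, interpolation gives the same for $D'''$. ∎

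**Choice of a test function.** The supremum defining $\kappa$ can be approached by functions $f_a$ with a positive peak. To see this, start from a nearly optimal $a$.

If $K\in\mathcal K$, the maximisers of $|f_a|$ stay in a compact set under small perturbations of $a$. By (A2) and compactness, there is a finite window in which $\Gamma(t)\ne-\Gamma(t')$ for all $t,t'$ in this set. Enlarge the window to contain the support of $a$. Within it, perturb $a$ to a point where the convex function $a\mapsto\|f_a\|_\infty$ is differentiable. If the norm were attained with both signs, there would be two distinct subgradients, which is impossible.

If $K\ge0$, the same argument applies to the essential range of $\Gamma$. The two subgradients would be nonzero vectors in opposite orthants. In either case, rescaling $a$ gives a positive peak.

**Proof of the upper bounds.** Let $\hat\psi$ be the exponent of $\hat L$. Define
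$$\mathcal F\hat q=i\hat\psi'''\,1_{[-\hat V,\hat V]},\qquad \hat V=\min\Big\{\log n,\ (1-\varepsilon)\sqrt{\kappa(\hat K)\log n}\big/\bar\sigma\Big\}.$$
When $K$ is known, take $\hat K=K$ and minimise over $\mathcal L$ only. Estimates (5) and (6) remain valid.

Choose $\eta$ small and a nearly optimal $f=f_a$ with a positive peak, so that
$$U:=\frac{(1-\eta)\sqrt{\log n}}{\bar\sigma\|f\|_2}\quad\text{satisfies}\quad e^{-3\eta}U\ge(1-\varepsilon/2)U_n.$$

Work on the event $\delta_n\le n^{-1/2+\eta/8}$, whose complement has probability $O(n^{-\eta/4})$. Proposition 2 gives $\|\hat K-K\|_\infty\le n^{-c/\log\log n}$. Hence $\sum_k\sup_{[k,k+1]}|\hat K-K|\to0$. By (P), this implies $\kappa(\hat K)\to\kappa(K)$. So $\hat V=(1-\varepsilon+o(1))U_n$.

Since $s>1/2$, condition (1) makes $q$ uniformly Hölder continuous. Also $q(0)=0$, because $xq(x)\ge0$. Thus $\int_{|x|<r}x^2\nu(dx)\to0$ uniformly as $r\to0$. Consequently $\int(1-\cos ux)\,\nu(dx)=o(u^2)$ as $|u|\to\infty$, uniformly on $\mathcal L_s$. By dominated convergence,
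$$\inf_{|u|\le U}|\Phi(ua)|\ge n^{-(1-\eta)^2/2-o(1)}.$$

Use (6) with exponent $1-\eta/4$, and take logarithms continuously from $u=0$. This gives
$$|\Psi_{\hat K,\hat L}(ua)-\Psi_{K,L}(ua)|\le n^{-c}\qquad(|u|\le U).$$
Since $|\hat\psi'(u)|\le A|u|$, replacing $\hat K$ by $K$ costs at most $CU^2\|\hat K-K\|_\infty$. The same estimates apply to $a=e_0$ and $|u|\le1$.

As $U^{3/2}\asymp(\log n)^{3/4}$, Lemma 4 applies to $D=\psi-\hat\psi$. By Plancherel's identity and (1),
$$\|\hat q-q\|_2\le B\hat V^{-s}+o(U_n^{-s}).$$
On the complementary event the loss is $O(\sqrt{\log n})$. This proves (b). Letting $\varepsilon\to0$ proves the upper bound in (a). ∎

## 6. Lower bounds for the full sample

Write $\Gamma_n(t)=(K(t+k))_{k=1}^n$ and $\Sigma=\int\Gamma_n\Gamma_n^\top dt$. Under (P), $\Sigma\ge cI$.

Compensated jumps at times $t\notin[-2n,n]$ contribute a vector with mean squared norm $O(n^{2-2\gamma})=o(1)$. If $\sigma>0$ is fixed, the sample has an independent $N(0,\sigma^2\Sigma)$ component. Deleting these jumps then changes its law by $o(1)$ in total variation. We do so in both proofs.

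### 6.1 The Lévy density

**The constant $\kappa$.** Let $(\beta_{k-l})$ be the inverse of the bi-infinite Gram matrix of the functions $K(\cdot+k)$. By (P) and Wiener's lemma, $\beta\in\ell^1$. The reproducing kernel of their closed span is
$$R(t,t')=\sum_{k,l}\beta_{k-l}K(t+k)K(t'+l).$$
It satisfies
$$\operatorname*{ess\,sup}_tR(t,t)=\kappa,\qquad\sum_j\ \sup_{t-t'\in[j,j+1]}|R(t,t')|<\infty.\tag{13}$$
Also $\int_0^1R(t,t)\,dt=\sum_h\beta_h\int K(t)K(t+h)\,dt=1$. Hence $1\le\kappa<\infty$.

**Two hypotheses.** Fix a small $\eta>0$ and put $U=(1+\eta)U_n$. Let $p$ be the $N(0,v)$ density, where $v$ is a large constant, in particular so large that $e^{-vU^2/4}\le n^{-2}$. Take $\sigma=\bar\sigma$ and
$$\nu_\pm(dx)=\nu_0(dx)+\epsilon_n\,p(x)\frac{1\pm\cos Ux}{1\pm e^{-vU^2/2}}\,dx.$$
Here $\epsilon_n\asymp U^{-s}$ is defined by $\|\epsilon_nx^3p(x)\cos Ux\|_2=(1-\eta)BU^{-s}$.

Both drivers lie in $\mathcal L_s$ for large $n$. The moment conditions, and (1) for bounded $V$, follow from the strict inequalities for $\nu_0$. For large $V$, the non-oscillating terms have Fourier tail $o(V^{-s})$. Choose $\eta'>0$ small. The oscillating term has tail at most $(1-\eta/2)BV^{-s}$ for $V\le(1+\eta')U$, and $o(V^{-s})$ beyond.

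Moreover, $\|q_+-q_-\|_2=(2+o(1))(1-\eta)BU^{-s}$. It suffices to show that the total variation distance between the two samples tends to zero. The two-point bound then gives risk at least $(1-\eta-o(1))BU^{-s}$, and we let $\eta\to0$.

**Reduction to a Gaussian calculation.** Reveal the contribution of $\nu_0$, and the times $t_1,\dots,t_N\in[-2n,n]$ of the additional jumps. These have the same law under both hypotheses. The additional jumps are symmetric and need no compensation. What remains is
$$Y=\sum_ix_i\Gamma_n(t_i)+N(0,\bar\sigma^2\Sigma).$$

We compare each hypothesis with the reference model in which the $x_i$ are independent $N(0,v)$. In that model, $x$ given $Y$ is Gaussian with mean $\mu(Y)\sim N(0,vI-\mathsf C)$ and covariance $\mathsf C$, where
$$(\mathsf C^{-1})_{ij}=v^{-1}1_{i=j}+\bar\sigma^{-2}\Gamma_n(t_i)^\top\Sigma^{-1}\Gamma_n(t_j).$$
The matrix $(\Gamma_n(t_i)^\top\Sigma^{-1}\Gamma_n(t_j))$ comes from the reproducing kernel of a smaller space. So it is at most $(R(t_i,t_j))$ as a quadratic form.

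By (13), for sufficiently large constants $v$ and $h$,
$$b^\top\mathsf C^{-1}b\le(1+\eta)\kappa|S|/\bar\sigma^2\tag{14}$$
whenever $b\in\{0,\pm1\}^N$ has support $S$ and the times indexed by $S$ are $h$-separated.

**The likelihood ratio.** Given the times, the likelihood ratio is $\Lambda/E\Lambda$, where
$$\Lambda=E\Big[\prod_i(1\pm\cos Ux_i)\,\Big|\,Y\Big]=\sum_{\mathbf e\in\{0,\pm1\}^N}(\pm\tfrac12)^{|\mathbf e|_1}\exp\big(iU\mathbf e^\top\mu-\tfrac12U^2\mathbf e^\top\mathsf C\mathbf e\big).$$
For a pair $\mathbf e,\mathbf e'$, put $\bar{\mathbf e}=(\mathbf e+\mathbf e')/2$ and $w=\mathbf e-\mathbf e'$. Since $\mathsf C\le vI$, its term in $E\Lambda^2$ has modulus at most
$$\exp\Big(-U^2\bar{\mathbf e}^\top\mathsf C\bar{\mathbf e}-\tfrac12U^2w^\top(vI-\tfrac12\mathsf C)w\Big)\le \exp\big(-U^2\bar{\mathbf e}^\top\mathsf C\bar{\mathbf e}\big)\,n^{-2|w|_2^2}.$$

Let $\mathbf e''$ equal $\mathbf e$ where $\mathbf e$ and $\mathbf e'$ agree, and zero elsewhere. Choose, by a fixed rule, a maximal $h$-separated subset $S$ of its support. Put $b=\mathbf e''1_S$. Then $\bar{\mathbf e}^\top b=|S|$. Cauchy–Schwarz and (14) give
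$$U^2\bar{\mathbf e}^\top\mathsf C\bar{\mathbf e}\ge(1+\eta)|S|\log n.$$

Let $N_i$ count the jump times within distance $h$ of $t_i$. At most $\prod_{i\in S}3^{N_i}$ vectors $\mathbf e''$ lead to a given $S$. At each coordinate there are six ways for $\mathbf e$ and $\mathbf e'$ to disagree. Therefore
$$E\Lambda^2\le(1+6n^{-2})^N\exp\Big(n^{-1-\eta}\sum_i3^{N_i}\Big).$$

The times form a Poisson process of rate $\epsilon_n\le1$, so both $N$ and $\sum_i3^{N_i}$ have expectation $O(n)$. Hence $E\Lambda^2\le1+o_P(1)$. Also $E\Lambda=(1\pm e^{-vU^2/2})^N=1+o_P(1)$.

Thus the conditional $\chi^2$ distance from the reference model tends to zero in probability, for both signs. Total variation is bounded, so it tends to zero unconditionally. This completes the proof of Theorem 3. ∎

### 6.2 The kernel

Fix the driver $\sigma=1$, $\nu=\delta_1$. Let $K_0(t)=(e^{-t}-e^{-2t})1_{t>0}$, which satisfies (P). Put $M=\lceil5\log n/\log\log n\rceil$.

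By counting dimensions, there is a real $1$-periodic trigonometric polynomial $w$ of degree at most $M$ with
$$\|w\|_\infty=1,\qquad w(0)=0,\qquad\int_0^1w(t)e^{-jt}dt=0\quad(0\le j<M).\tag{15}$$
Define
$$\varphi(t)=t+e^{-7M}\int_0^tw,\qquad K_1=K_0\circ\varphi^{-1}.$$
Then $\varphi(t+1)=\varphi(t)+1$ and $\varphi'(0)=1$. Also $|\varphi'-1|\le e^{(2\pi-7)M}$ on $|\Im z|\le1$. Hence $K_0,K_1\in\mathcal K_0$ for large $A$ and $n$.

Bernstein's inequality gives $\sup_t|\int_0^tw|\ge1/(2\pi M)$. Since $|K_0'|$ is bounded below on $[1,2]$,
$$\|K_1-K_0\|_\infty\ge ce^{-7M}/M.\tag{16}$$

Let $\Gamma_n$ and $\Sigma$ refer to $K_0$. After a change of variables, the sample under $K_1$ has Gaussian covariance $\int\Gamma_n\Gamma_n^\top\varphi'\,dt$. Its jumps $\Gamma_n(t)$ occur with intensity $\varphi'(t)\,dt$.

On each interval between consecutive integers,
$$\Gamma_n(j+t)=\zeta v_j+\zeta^2v_j',\qquad\zeta=e^{-t},\quad 0<t<1,\quad|v_j|,|v_j'|\le2.$$
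By (15), the two models therefore have the same Gaussian covariance. On each such interval they also have the same compensator and the same Poisson(1) number of jumps.

Let $g$ be the $N(0,\Sigma)$ density. Replace the jumps one at a time. Changing the intensity on one interval then alters the law, in total variation, by at most
$$\Big\|\int_0^1G_j(e^{-t})\,w(t)\,dt\Big\|_{L^1(\mathbb R^n)},\qquad G_j(\zeta)=g(\cdot-\zeta v_j-\zeta^2v_j').$$

For complex $z$ we have $\|g(\cdot-z)\|_1=\exp(\frac12\Im z^\top\Sigma^{-1}\Im z)$. So $G_j$ is an entire $L^1$-valued function of norm at most $e^{C(1+|\zeta|^4)}$.

By Cauchy's estimates on $|\zeta|=M^{1/4}$, the function $G_j$ differs on $[0,1]$ from its Taylor polynomial of degree $M-1$ by at most $C^MM^{-M/4}$. By (15), that polynomial contributes nothing to the integral.

Summing over the $3n$ intervals, the two samples are at total variation distance at most
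$$o(1)+3nC^MM^{-M/4}=o(1).$$
The two-point bound and (16) give maximal risk at least $ce^{-7M}/M\ge n^{-36/\log\log n}$ for large $n$. This completes the proof of Theorem 2. ∎
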